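\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\En}[1]{\mathbf{Ent}[#1]}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Flo}{\mathbf{Flo}}
\newcommand{\twomor}{\Rightarrow}
\newcommand{\up}{{\uparrow}}

\title{Discrete Morse Theory and Edge Contraction}
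\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nanda associated a poset-enriched {\em discrete flow category} to each acyclic partial matching on a finite regular CW complex, and showed that its classifying space has the homotopy type of the complex. We give a short proof of this theorem. In every simplicial degree the entrance path category is the path category of a graph, and localizing about the matching contracts some disjoint edges of that graph. Both homotopy equivalences in the theorem follow from this description. We also show by two examples that the extension of the theorem to all Morse systems on cellular categories is false as stated, and we prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

The idea of this paper is visible in Figure \ref{fig:contract}. Given a regular CW complex $\X$, draw an arrow from each cell to each of its proper faces. The directed paths in the resulting graph are the {\em entrance paths} of $\X$. Discrete Morse theory asks us to invert certain arrows $f:x \to y$, which creates zigzags such as $b \to y \gets x \to c$. If we contract $f$ to a vertex $v$ instead, these zigzags become ordinary paths.

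\begin{figure}[ht]
\[
\vcenter{\xymatrix@R=2.4em{
a \ar[r] & x \ar[r] \ar[d]^{f} & c \\
b \ar[r] & y \ar[r] & d}}
\qquad \rightsquigarrow \qquad
\vcenter{\xymatrix@R=0.6em{
a \ar[dr] & & c \\
 & v \ar[ur] \ar[dr] & \\
b \ar[ur] & & d}}
\]
\caption{Contraction of a matched edge.}
\label{fig:contract}
\end{figure}

Contracting $f$ does not change the homotopy type of the graph, and the edges leaving $v$ are the edges which used to leave the pair $\{x,y\}$. A single graph cannot carry the homotopy type of $\X$, since it forgets that entrance paths are ordered by refinement. However, for each $k$ the chains of $k+1$ entrance paths are again the paths of a graph, and the same two observations apply to that graph. We show that they prove the main theorem of Nanda's paper \cite{nanda}.

\subsection*{Motivation and earlier work}

Forman's theory \cite{forman} replaces $\X$ by a complex with one cell for each critical cell of a matching, but does not describe the attaching maps. The flow category of \cite{nanda}, modeled on the smooth one of Cohen, Jones and Segal \cite{cjs}, supplies the missing homotopical information.

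There are two earlier approaches to its homotopy type. Nanda \cite{nanda} applies a 2-categorical Theorem A to two functors, and applies it again to study their fibers. This requires lifting and switching axioms, a theory of essential chains of zigzags, and two inductions based on the nerve theorem. Nanda, Tamaki and Tanaka \cite{ntt} treat a different model of the flow category by constructing a subdivision of $\X$ indexed by flow paths. Our proof uses one normal form for zigzags, and Theorem A only for adding a single object to a full subcategory. It needs no essential chains, covers or flow subdivisions.

The tools are known. Comparing a simplicial category with its localization one degree at a time, through free categories and their graphs, is the method of Dwyer and Kan \cite{dk}. The degreewise freeness of the entrance path category is an instance of a standard property of simplicial path categories \cite[Tag 00LA]{kerodon}. The closest earlier work is by Hem \cite{hem}, who studies the morphism posets of the flow category and uses the same double nerve as we do. He shows that nerves of categories with unique factorization retract onto graphs, and deduces that the spectral sequence of the flow category collapses. He takes Nanda's theorem as an input, whereas we use this point of view to prove it. From \cite{nanda} we keep the two comparison functors, and the idea of reducing the second comparison, by induction on the matched pairs, to the contractibility of $\partial x \setminus y$. We do not use any result of \cite{nanda}.

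\subsection*{Main result and outline}

Write $\En{\X}$ for the entrance path category. The following is \cite[Thm 1.1]{nanda}, together with the two homotopy equivalences through which it is proved there.

\begin{theorem}
\label{thm:main}
Let $\mu$ be an acyclic partial matching on a finite regular CW complex $\X$, and let $\Sigma$ be the set of entrance paths $(\mu(y) > y)$. Let $\Flo_\Sigma[\X]$ be the full subcategory of the poset-enriched localization $\Loc_\Sigma\En{\X}$ on the critical cells. Then the localization functor and the inclusion
\[
\En{\X} \xrightarrow{\ \bL\ } \Loc_\Sigma\En{\X} \xleftarrow{\ \bJ\ } \Flo_\Sigma[\X]
\]
induce homotopy equivalences of classifying spaces, and all three spaces are homotopy equivalent to $\X$.
\end{theorem}

Section \ref{sec:background} collects standard tools, and Section \ref{sec:split} isolates the properties of entrance paths and matchings that we use. We treat $\bL$ in Section \ref{sec:loc} and $\bJ$ in Section \ref{sec:flow}, which completes the proof.

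The last two sections concern \cite[Thm 7.1]{nanda}, which asserts the same conclusions for mild Morse systems on arbitrary cellular categories. That statement is false in its full generality. Section \ref{sec:calc} gives two small counterexamples, one of which is the example of \cite[Sec 6.3]{nanda}. Section \ref{sec:general} proves the statement under two additional hypotheses, one for each counterexample.

\section{Homotopy and localization, layer by layer}
\label{sec:background}

A {\bf p-category} is a small category whose morphism sets carry partial orders $\twomor$ preserved by composition. We write $gh$ for $g$ followed by $h$, and $\up g$ for the poset of all $p$ with $g \twomor p$. All functors are strict and order-preserving. We call a functor a homotopy equivalence if it induces one on classifying spaces.

\subsection{Nerves and fibers}

For $k \geq 0$, the {\bf $k$-th layer} $\bC_k$ of a p-category $\bC$ is the ordinary category with the same objects as $\bC$ whose morphisms $a \to b$ are the chains $p_0 \twomor \cdots \twomor p_k$ in $\bC(a,b)$. Repetitions are allowed, and chains are composed termwise. The {\bf classifying space} $B\bC$ is the realization of the bisimplicial set $(n,k) \mapsto N_n\bC_k$, where $N$ denotes the nerve. Fixing $k$ and realizing gives $B\bC_k$, while fixing $n$ gives
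\begin{equation}
\label{eq:bar}
\coprod_{c_0,\ldots,c_n} B\bC(c_0,c_1) \times \cdots \times B\bC(c_{n-1},c_n).
\end{equation}
In \cite{nanda} the classifying space is the realization of the geometric nerve. This is naturally homotopy equivalent to $B\bC$ by \cite[Thm 1]{bc}, so we may work with $B\bC$.

Recall that an equivalence of ordinary categories is a homotopy equivalence, and that a category with an initial or terminal object is contractible. We use two more standard facts.
\begin{itemize}
\item[(R)] {\em The realization lemma} \cite[Ch IV, Prop 1.7]{gj}. Suppose that a map of multisimplicial sets realizes to a homotopy equivalence for every fixed value of some chosen indices. Then its total realization is a homotopy equivalence.
\item[(G)] {\em Path categories are graphs up to homotopy} (\cite[Sec 2]{dk}; see also \cite[Thm C]{hem}). The natural inclusion of a directed graph, viewed as a 1-dimensional complex, into the classifying space of its path category is a homotopy equivalence.
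\end{itemize}
Graphs may have parallel edges, and the path category of a graph is the free category on it.

Let $\bC$ be a full subcategory of a p-category $\bD$, and let $d$ be an object of $\bD$. The comma category $d \downarrow \bC_k$ has as objects the morphisms of $\bD_k$ from $d$ to objects of $\bC$, and as morphisms the commuting triangles. The {\bf fiber} $B(d \downarrow \bC)$ is the realization of $(n,k) \mapsto N_n(d \downarrow \bC_k)$. Part (1) below is a form of Quillen's Theorem A, and we recall his proof \cite[Sec 1]{quillen}.

\begin{lemma}
\label{lem:A}
Let $\bC$ be a full subcategory of $\bD$.
\begin{enumerate}
\item If $B(d \downarrow \bC)$ is contractible for every object $d$ of $\bD$ outside $\bC$, then $\bC \hookrightarrow \bD$ is a homotopy equivalence.
\item If, for a given $d$, the poset $\bD(d,c)$ is contractible for every $c$ in $\bC$, then $B(d \downarrow \bC) \simeq B\bC$.
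\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d$ lies in $\bC$, then each $d \downarrow \bC_k$ has an initial object. So by (R) and the hypothesis, all fibers are contractible. Let $T(\bC)$ be the realization of the trisimplicial set whose $(m,n,k)$-simplices are the strings
\[
d_0 \to \cdots \to d_m \to c_0 \to \cdots \to c_n
\]
in $\bD_k$ with all $c_i$ in $\bC$. Forgetting the $d_i$ or the $c_i$ gives maps $B\bC \gets T(\bC) \to B\bD$. For fixed $(n,k)$, the first is a disjoint union of maps from the contractible spaces $B(\bD_k \downarrow c_0)$ to points. For fixed $m$, the second is a disjoint union of projections which forget a contractible factor $B(d_m \downarrow \bC)$. By (R), both are homotopy equivalences, and so are the maps $B\bD \gets T(\bD) \to B\bD$. The first zigzag maps to the second by inclusions, with the identity on the right. Hence $T(\bC) \to T(\bD)$, and then $B\bC \to B\bD$, are homotopy equivalences.

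(2) For fixed $n$, the projection $B(d \downarrow \bC) \to B\bC$ forgets a contractible factor $B\bD(d,c_0)$ over each summand of \eqref{eq:bar}. Apply (R).
\end{proof}

\subsection{Localization}

Let $\Sigma$ be a set of morphisms in a p-category $\bE$. The {\bf localization} $\Loc_\Sigma\bE$ is the ordinary localization $\bE[\Sigma^{-1}]$, with the preorder generated by
\begin{equation}
\label{eq:move}
\alpha\, p\, \beta \twomor \alpha\, p' \beta \qquad \text{for $p \twomor p'$ in $\bE$ and $\alpha,\beta$ in $\bE[\Sigma^{-1}]$.}
\end{equation}
Proposition \ref{prop:normal} will show that this preorder is a partial order in our setting. We write $\bL:\bE \to \Loc_\Sigma\bE$ for the canonical functor.

\begin{remark}
\label{rmk:same}
This agrees with \cite[Def 2.8]{nanda}. There a morphism is a zigzag $g_0f_0^{-1}g_1 \cdots f_r^{-1}g_{r+1}$ with each $f_i$ in $\Sigma^+ = \Sigma \cup \{\text{identities}\}$, taken modulo deletion of identities and modulo commuting ladders with rungs $u_i,v_i \in \Sigma^+$. These relations hold in $\bE[\Sigma^{-1}]$, and they include $ff^{-1} = 1$ and $f^{-1}f = 1$, so they present $\bE[\Sigma^{-1}]$.

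The order in \cite{nanda} comes from ladders which commute up to $\twomor$. The squares on backward arrows still commute, because the hypotheses of that definition make $\Sigma^+$ a subcategory without distinct parallel arrows. The other squares give $g_i' \twomor v_{i-1}^{-1}g_iu_i$ in the sense of \eqref{eq:move}, and multiplying these relations compares the two rows. Conversely, \eqref{eq:move} is a ladder with identity rungs. Thus the ladders generate the same order as \eqref{eq:move}.
\end{remark}

\section{Split categories and acyclic matchings}
\label{sec:split}

\subsection{Entrance paths}

Let $\X$ be a finite regular CW complex, and write $a > b$ when $b$ is a proper face of $a$. The objects of the {\bf entrance path category} $\En{\X}$ are the cells. Its morphisms $a \to b$ are the sequences $(a = a_0 > \cdots > a_n = b)$ with $n \geq 0$, composed by concatenation, and $p \twomor p'$ means that $p$ is a subsequence of $p'$. Each nonempty morphism poset has a least element, the sequence with no intermediate cells.

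\begin{proposition}
\label{prop:ent}
There is a homotopy equivalence $B\En{\X} \simeq \X$.
\end{proposition}

\begin{proof}
Each nonempty summand of \eqref{eq:bar} is contractible. So by (R), the projection from $\En{\X}$ to the face poset is a homotopy equivalence. The classifying space of the face poset is the barycentric subdivision of $\X$, which is homeomorphic to $\X$ \cite[Ch III, Thm 1.7]{lw}.
\end{proof}

To refine an entrance path is to refine each of its steps independently. We give this property a name.

\begin{definition}
\label{def:split}
A p-category $\bE$ {\bf splits} over a directed graph $G$ if its underlying category is the path category of $G$ and, for every path $e_1 \cdots e_n$ with $n \geq 0$ edges, composition is an isomorphism of posets
\[
\up e_1 \times \cdots \times \up e_n \longrightarrow \up(e_1 \cdots e_n).
\]
\end{definition}

Thus $\En{\X}$ splits over the {\bf face graph} of $\X$, which has an edge $a \to b$ whenever $a > b$.

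\begin{lemma}
\label{lem:layers}
If $\bE$ splits over $G$, then $\bE_k$ is the path category of the graph $G_k$ whose edges are the chains $p_0 \twomor \cdots \twomor p_k$ in which $p_0$ is an edge of $G$.
\end{lemma}

\begin{proof}
Given any chain $p_0 \twomor \cdots \twomor p_k$, write $p_0 = e_1 \cdots e_n$ as a product of edges in the only possible way. The chain lies in $\up p_0$. So it is the composite of a unique $n$-tuple of chains beginning at $e_1,\ldots,e_n$.
\end{proof}

\subsection{Matchings}

Let $\Sigma$ be a set of edges of a directed graph $G$, none of which is a loop and no two of which share an endpoint. Call these edges {\bf matched}, and call a vertex {\bf critical} if it lies on none of them. The vertices are partitioned into {\bf blocks}: the pairs $\{x,y\}$ joined by a matched edge, and the critical singletons. Let $\bar a$ be the block of $a$. The contracted graph $G/\Sigma$ has the blocks as vertices, and one edge $\bar a \to \bar b$ for each unmatched edge $a \to b$ of $G$.

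\begin{definition}
The set $\Sigma$ is an {\bf acyclic matching} on $G$ if $G/\Sigma$ has no directed cycles (in particular, no loops).
\end{definition}

Recall that an {\bf acyclic partial matching} on $\X$ is a bijection $\mu:D \to U$ between disjoint sets of cells with two properties. First, $d \lhd \mu(d)$ for all $d \in D$, where $\lhd$ means ``is a codimension one face of''. Second, the relation $d \lhd \mu(d')$ between $d$ and $d'$ generates a partial order on $D$.

\begin{proposition}
\label{prop:acyclic}
For such a $\mu$, the edges $(\mu(d) > d)$ form an acyclic matching on the face graph of $\X$.
\end{proposition}

\begin{proof}
Suppose that unmatched edges $(a_i > b_i)$, indexed by $i \in \mathbb{Z}/n$, form a cycle in the contracted graph. Then $b_i$ and $a_{i+1}$ share a block, so
\[
\dim a_{i+1} \leq \dim b_i + 1 \leq \dim a_i.
\]
Going around the cycle forces equality everywhere. Hence $a_{i+1} = \mu(b_i)$ and $b_{i+1} \lhd \mu(b_i)$ for all $i$. Moreover $b_{i+1} \neq b_i$, because $(a_{i+1} > b_{i+1})$ is unmatched. This contradicts the second property of $\mu$.
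\end{proof}

\section{Localization about acyclic matchings}
\label{sec:loc}

In this section and the next, $\bE$ is a p-category which splits over a graph $G$, and $\Sigma$ is an acyclic matching on $G$. Our goal here is the first half of Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:L}
The functor $\bL:\bE \to \Loc_\Sigma\bE$ is a homotopy equivalence.
\end{theorem}

\subsection{A normal form for zigzags}

By acyclicity, a path of $G$ which begins and ends in the same block contains no unmatched edge. In particular, each matched edge $f:x \to y$ is the only morphism from $x$ to $y$, and so $\up f = \{f\}$.

Deleting matched edges defines a functor from the path category of $G$ to that of $G/\Sigma$. It sends $\Sigma$ to identities, so it extends to a functor $\gamma \mapsto \bar\gamma$ on $\bE[\Sigma^{-1}]$. For all vertices $a$ and $b$, this functor gives a bijection
\begin{equation}
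\label{eq:bij}
\bE[\Sigma^{-1}](a,b) \longrightarrow \{\text{paths from $\bar a$ to $\bar b$ in $G/\Sigma$}\}.
\end{equation}
Indeed, a string of matched edges and their inverses stays inside one block, and it reduces to $1$, $f$ or $f^{-1}$ according to its endpoints. So there is exactly one way to fill the gaps before, between and after the edges of a path from $\bar a$ to $\bar b$. For the same reason, a path $p$ of $G$ is determined by $\bar p$ and its endpoints.

A {\bf substitution} replaces one edge $e$ in a path of $G/\Sigma$ by $\bar q$, for some $q \in \up e$. Let $\bQ$ be the path category of $G/\Sigma$, with $\omega \twomor \omega'$ whenever $\omega'$ arises from $\omega$ by finitely many substitutions. Composition preserves this preorder. We write $\up_\bQ$ for upper sets in $\bQ$, and keep $\up$ for those in $\bE$.

\begin{proposition}
\label{prop:normal}
The bijections \eqref{eq:bij} are order isomorphisms $\Loc_\Sigma\bE(a,b) \cong \bQ(\bar a,\bar b)$. Moreover, $\bQ$ is a p-category which splits over $G/\Sigma$, and $p \mapsto \bar p$ is an isomorphism $\up e \cong \up_\bQ e$ for each unmatched edge $e$.
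\end{proposition}

\begin{proof}
Under \eqref{eq:bij}, each substitution is an instance of \eqref{eq:move}. Conversely, since $\bE$ splits, an instance of \eqref{eq:move} replaces each edge $e$ of $p$ by an element of $\up e$. This leaves the matched edges unchanged, so it amounts to a sequence of substitutions. The first claim follows.

Now fix a path $\omega = e_1 \cdots e_n$ of $G/\Sigma$, and consider the monotone map
\[
\Phi: \up e_1 \times \cdots \times \up e_n \longrightarrow \up_\bQ\, \omega, \qquad \mathbf{p} = (p_1,\ldots,p_n) \longmapsto \bar p_1 \cdots \bar p_n.
\]
A path of $G/\Sigma$ visits no vertex twice, so there is only one way to cut $\Phi(\mathbf{p})$ at the interior vertices of $\omega$. This recovers each $\bar p_i$. It also recovers $p_i$, whose endpoints are those of $e_i$. Hence $\Phi$ is injective.

A substitution in $\Phi(\mathbf{p})$ takes place at an unmatched edge of some $p_i$, and the same replacement can be made in $p_i$ itself. By induction, every element above $\Phi(\mathbf{p})$ has the form $\Phi(\mathbf{p}')$ with $\mathbf{p} \twomor \mathbf{p}'$. Taking $\mathbf{p} = (e_1,\ldots,e_n)$ shows that $\Phi$ is surjective, and taking $\mathbf{p}$ arbitrary shows that $\Phi^{-1}$ is monotone.

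So $\Phi$ is an order isomorphism. In particular each $\up_\bQ\, \omega$ is a poset, which makes the preorder on $\bQ$ antisymmetric. The case $n = 1$ gives $\up e \cong \up_\bQ e$, and the general case then says that $\bQ$ splits.
\end{proof}

\subsection{Contraction in each layer}

Let $\pi:\bE \to \bQ$ be the functor $p \mapsto \bar p$. The only chain beginning at a matched edge is constant, so we may regard $\Sigma$ as a set of disjoint edges in every $G_k$.

\begin{corollary}
\label{cor:layers}
The layer $\bQ_k$ is the path category of $G_k/\Sigma$, and $\pi:\bE_k \to \bQ_k$ is induced by the contraction $G_k \to G_k/\Sigma$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:layers} to $\bE$ and to $\bQ$. The functor $\pi$ sends the matched edges of $G_k$ to identities. Since $\up e \cong \up_\bQ e$, it sends the other edges bijectively to the generating edges of $\bQ_k$.
\end{proof}

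\begin{proof}[Proof of Theorem \ref{thm:L}]
For each $k$ we have a commutative square
\[
\xymatrix{
|G_k| \ar[r] \ar[d] & B\bE_k \ar[d]^{\pi} \\
|G_k/\Sigma| \ar[r] & B\bQ_k.
}
\]
The horizontal maps are homotopy equivalences by (G). So is the left map, which collapses disjoint closed edges to points. By (R), $\pi:\bE \to \bQ$ is a homotopy equivalence.

The functor $\Loc_\Sigma\bE \to \bQ$ is surjective on objects, and it is fully faithful in each layer by Proposition \ref{prop:normal}. By (R), it is a homotopy equivalence too. Since $\pi$ is $\bL$ followed by this functor, the theorem follows.
\end{proof}

\section{The flow category}
\label{sec:flow}

The {\bf discrete flow category} $\Flo_\Sigma\bE$ is the full subcategory of $\Loc_\Sigma\bE$ on the critical vertices, and $\bJ$ is its inclusion. By Proposition \ref{prop:normal}, we may identify it with the full subcategory of $\bQ$ on the critical vertices.

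\subsection{Tame matchings}

For a matched edge $f:x \to y$, let $\bE|f$ be the full subcategory of $\bE$ on the vertices other than $x$ and $y$ which can be reached from $x$. Write $f \succ f'$ if $G/\Sigma$ has a nonempty path from the block of $f$ to the block of $f'$. By acyclicity, this is a strict partial order on $\Sigma$. The next condition is adapted from the mildness condition of \cite[Def 5.5]{nanda}.

\begin{definition}
The acyclic matching $\Sigma$ is {\bf tame} if
\begin{enumerate}
\item it contains no infinite sequence $f_1 \succ f_2 \succ \cdots$, and
\item for each $f:x \to y$ in $\Sigma$, the space $B(\bE|f)$ is contractible, and so is the poset $\bE(x,z)$ for every $z$ in $\bE|f$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:tame}
The matching of Proposition \ref{prop:acyclic} is tame.
\end{proposition}

\begin{proof}
It is finite, and each nonempty $\En{\X}(x,z)$ has a least element. For a matched edge $f = (x > y)$, the boundary $\partial x$ is a sphere and $y$ is one of its top-dimensional open cells. So $\partial x \setminus y$ is a subcomplex, and $\En{\X}|f = \En{\partial x \setminus y}$. Radial retraction in the closed cell of $y$ makes $\partial x \setminus y$ a deformation retract of the sphere $\partial x$ minus a point. It is therefore contractible, and Proposition \ref{prop:ent} applies.
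\end{proof}

\subsection{Adding one block at a time}

The second half of Theorem \ref{thm:main} is the following.

\begin{theorem}
\label{thm:J}
If $\Sigma$ is tame, then $\bJ:\Flo_\Sigma\bE \to \Loc_\Sigma\bE$ is a homotopy equivalence.
\end{theorem}

There is only one kind of fiber to compute, and contraction does not change its homotopy type.

\begin{proposition}
\label{prop:fiber}
Let $f:x \to y$ be a matched edge with block $v$. Let $\bC$ be a full subcategory of $\bQ$ which omits $v$ and contains every other vertex that can be reached from $v$. Then $\pi$ induces a homotopy equivalence
\[
B\big(x \downarrow (\bE|f)\big) \longrightarrow B(v \downarrow \bC).
\]
If $\Sigma$ is tame, then both spaces are contractible.
\end{proposition}

\begin{proof}
The functor $\pi$ sends $x$ to $v$ and $\bE|f$ into $\bC$. So it induces functors $x \downarrow (\bE|f)_k \to v \downarrow \bC_k$ which are natural in $k$, and by (R) we may fix $k$. By Lemma \ref{lem:layers} and Corollary \ref{cor:layers}, both comma categories are posets of paths, ordered by the prefix relation. The source consists of the paths from $x$ in $G_k$ which contain an unmatched edge. The target consists of the nonempty paths from $v$ in $G_k/\Sigma$.

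Sort the paths on each side by their first unmatched edge $e$. On both sides, $e$ ranges over the unmatched edges of $G_k$ which start at $x$ or at $y$, and comparable paths have the same $e$. Among the paths with a given $e$ there is a least one. In the target it is $e$, and in the source it is $e$ or $fe$, according as $e$ starts at $x$ or at $y$. Thus both posets are disjoint unions of contractible posets indexed by the same set. Since $\pi$ preserves the index, it is a homotopy equivalence.

If $\Sigma$ is tame, then Lemma \ref{lem:A}(2) gives $B(x \downarrow (\bE|f)) \simeq B(\bE|f)$, which is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Since $\Loc_\Sigma\bE \to \bQ$ is a homotopy equivalence, it suffices to treat the inclusion $\Flo_\Sigma\bE \subset \bQ$. Suppose first that $\Sigma$ is finite, and list it as $f_1,\ldots,f_r$ so that $f_i \succ f_j$ implies $i > j$. Let $v_i$ be the block of $f_i$, and let $\bC^i$ be the full subcategory of $\bQ$ on the critical vertices and $v_1,\ldots,v_i$. Then
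\[
\Flo_\Sigma\bE = \bC^0 \subset \bC^1 \subset \cdots \subset \bC^r = \bQ.
\]
The only object of $\bC^i$ outside $\bC^{i-1}$ is $v_i$, and $B(v_i \downarrow \bC^{i-1})$ is contractible by Proposition \ref{prop:fiber}. By Lemma \ref{lem:A}(1), each inclusion is a homotopy equivalence.

If $\Sigma$ is infinite, extend its well-founded order to a well-ordering and argue by transfinite induction. Successor steps are as above. At a limit step, the classifying space is the increasing union of the earlier ones as CW subcomplexes. Every compact subset lies in one of them, so Whitehead's theorem completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The category $\En{\X}$ splits over the face graph, and $\Sigma$ is a tame acyclic matching by Propositions \ref{prop:acyclic} and \ref{prop:tame}. Apply Theorems \ref{thm:L} and \ref{thm:J} and Proposition \ref{prop:ent}.
\end{proof}

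\section{Three examples}
\label{sec:calc}

The first example illustrates the normal form, and the other two concern \cite[Thm 7.1]{nanda}. We recall the terms of that statement.

An {\em atom} is a least element of a morphism poset which has only trivial factorizations, and which is the identity if it is an endomorphism. A p-category is {\em cellular} if each nonempty morphism poset has an atom. A {\em Morse system} is a set of atoms satisfying four axioms, called exhaustion, order, lifting and switching. All four hold automatically for a single atom $f:x \to y$ with $x \neq y$. For this system, an object $m$ is critical if $\bE(x,m)$ or $\bE(m,y)$ is empty. The system is {\em mild} if the full subcategory on
\begin{equation}
\label{eq:mild}
\{m \mid \bE(x,m) \neq \varnothing \text{ and } \bE(m,y) = \varnothing\}
\end{equation}
is finite, loopfree and contractible. The statement in question is that $\bL$ is a homotopy equivalence for every Morse system on a cellular category, and that $\bJ$ is one whenever the system is mild.

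In each example there are two critical objects. No edge or inverted edge enters the first or leaves the second. So the classifying space of the flow category is the unreduced suspension of the classifying space of one morphism poset. We abbreviate the edge $(a > b)$ to $ab$. Let $\Sph$ be the regular CW 2-sphere with vertices $w,y$, edges $x,z$ and 2-cells $t,b$.

\subsection{An acyclic partial matching}

Take $\Sigma = \{xy,bz\}$ on $\Sph$, so that $t$ and $w$ are critical. The contracted graph has eight paths from $t$ to $w$, and substitution orders them as follows:
\[
\xymatrix@R=1.3em@C=1.6em{
tz \cdot zw & tw \ar@{=>}[l] \ar@{=>}[r] & tx \cdot xw \\
tz \cdot bw \ar@{=>}[u] \ar@{=>}[d] & & ty \cdot xw \ar@{=>}[u] \ar@{=>}[d] \\
tz \cdot bx \cdot xw & tz \cdot by \cdot xw \ar@{=>}[l] \ar@{=>}[r] & tz \cdot zy \cdot xw
}
\]
This is the circle found in \cite[Sec 6.1]{nanda}, and its suspension is a 2-sphere.

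\subsection{A matched pair of codimension two}
\label{ssec:codim}

Now take $\Sigma = \{by\}$ on $\En{\Sph}$, as in \cite[Sec 6.3]{nanda}. This Morse system is mild because the set \eqref{eq:mild} is $\{w\}$. Its critical objects in the sense just recalled are $t$ and $w$.

Define a functor $F$ from $\En{\Sph}$ to abelian groups as follows. Set $F(b) = F(y) = 0$, and let $F$ be $\mathbb{Z}$ on the other four cells. Send each entrance path between those four cells to the identity, and every other path to zero. This respects composition, because $b$ and $y$ never occur in the interior of an entrance path.

The functor $F$ inverts $by$ and agrees on parallel entrance paths. It therefore extends to $\Loc_\Sigma\En{\Sph}$, where it takes equal values on the two sides of \eqref{eq:move}. But
\[
F(tw) = 1 \qquad \text{and} \qquad F\big(ty \cdot (by)^{-1} \cdot bw\big) = 0.
\]
So the poset of morphisms from $t$ to $w$ is disconnected. Its suspension has nonzero first homology, and hence the flow category does not have the homotopy type of $\Sph$.

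The calculation in \cite[Sec 6.3]{nanda} reaches a different answer by cancelling the zigzag $xy \cdot (by)^{-1} \cdot bx$. Since $F$ sends this zigzag to the zero endomorphism of $\mathbb{Z}$, it is not the identity of $x$ in the localization.

\subsection{A cellular category which does not split}
\label{ssec:nonsplit}

Start with the p-category of strictly descending sequences in the totally ordered set $w > x > y > z$. Form $\bE$ by adding one morphism $s:w \to z$ which lies above $wz$, $wx \cdot xz$ and $wy \cdot yz$, and is incomparable with $wx \cdot xy \cdot yz$. No new composites arise. The category $\bE$ is cellular, and $B\bE$ is contractible by the argument of Proposition \ref{prop:ent}. The Morse system $\Sigma = \{xy\}$ is mild because the set \eqref{eq:mild} is $\{z\}$. Its critical objects are $w$ and $z$.

The underlying category of $\bE$ is still a path category, so \eqref{eq:bij} applies and gives six localized morphisms from $w$ to $z$. The relations \eqref{eq:move} come from $\bE(w,y)$, $\bE(x,z)$ and $\bE(w,z)$. They arrange the six morphisms in three incomparable pairs
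\[
\{wz,\ wy \cdot xz\} \ \twomor\ \{wx \cdot xz,\ wy \cdot yz\} \ \twomor\ \{wx \cdot yz,\ s\},
\]
with each member of a pair below both members of the next. The classifying space of this poset is $S^0 * S^0 * S^0 = S^2$. Hence $B\Flo_\Sigma\bE \simeq S^3$, although $B\bE$ is contractible.

Here it is $\bL$ that fails. The fibers of $\bJ$ under $x$ and $y$ are both the classifying space of the two-element chain $xz \twomor yz$, so $\bJ$ is a homotopy equivalence by Lemma \ref{lem:A}(1).

\section{The general result}
\label{sec:general}

Theorems \ref{thm:L} and \ref{thm:J} assume neither finiteness nor an underlying CW complex. They give the following corrected form of \cite[Thm 7.1]{nanda}.

\begin{theorem}
\label{thm:gen}
Let $\Sigma$ be a Morse system on a cellular category $\bE$, in the sense of \cite{nanda}. Assume that
\begin{enumerate}
\item[(a)] $\bE$ splits over a graph $G$ without directed cycles, and
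\item[(b)] $\bE(x,y) = \{f\}$ for each $f:x \to y$ in $\Sigma$.
\end{enumerate}
Then $\bL:\bE \to \Loc_\Sigma\bE$ is a homotopy equivalence. If $\Sigma$ is mild, then so is $\bJ:\Flo_\Sigma\bE \to \Loc_\Sigma\bE$.
\end{theorem}

\begin{proof}
By the exhaustion axiom, the members of $\Sigma$ are atoms between distinct objects, hence edges of $G$, and no two share an endpoint. For $f:x \to y$ and $f':x' \to y'$ in $\Sigma$, write $f \blacktriangleright f'$ if $\bE(x,y') \neq \varnothing$. The order axiom says that $\blacktriangleright$ generates a partial order.

Consider a nonempty path of $G/\Sigma$ from the block of $f$ to the block of $f'$ whose interior vertices are all critical. Its edges form a path of $G$, which extends to a path from $x$ to $y'$ containing an unmatched edge. So $f \blacktriangleright f'$, and $f \neq f'$ by (b). A cycle of $G/\Sigma$ through a matched block would therefore violate the order axiom, while a cycle through critical vertices alone would violate (a). Thus $\Sigma$ is an acyclic matching, and Theorem \ref{thm:L} applies.

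By (b), no third object lies between the ends of a matched edge. So our critical vertices and categories $\bE|f$ are those of \cite{nanda}. Mildness forbids infinite strictly descending $\blacktriangleright$-chains, and hence, by the previous paragraph, infinite descending $\succ$-chains. It also requires each $B(\bE|f)$ to be contractible. Finally, each nonempty $\bE(x,z)$ has a least element because $\bE$ is cellular. So a mild $\Sigma$ is tame, and Theorem \ref{thm:J} applies.
\end{proof}

The example of Section \ref{ssec:codim} satisfies (a), and that of Section \ref{ssec:nonsplit} satisfies (b), so neither hypothesis can be omitted. The lifting and switching axioms were not used. Hypothesis (a) holds for the category of strictly descending sequences in any poset, finite or infinite, and there (b) says that each matched pair is a covering relation.

\end{document}
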